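\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}[2]{\Omega(#1|#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\title[Convergence of discrete isothermic surfaces]
{A short proof of convergence for discrete isothermic surfaces
grown from Bj\"orling data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ucking and Matthes proved that discrete isothermic surfaces grown from
suitably sampled analytic Bj\"orling data converge in $C^1$ to the smooth
solution of the Bj\"orling problem, with an error linear in the mesh size.
We give a short, self-contained proof of their theorem. It rests on the
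observation that the edge vectors of the discrete surface obey a leapfrog
scheme, so that neither discrete Gauss--Codazzi equations nor a reconstruction
of the surface are needed. For an explicit choice of the discrete data, the same
argument gives the quadratic error that these authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

A surface is called isothermic if its curvature lines can serve as conformal
coordinate lines. Bobenko and Pinkall~\cite{BP} discretized this notion by
asking that every face of a quadrilateral net have cross-ratio $-1$; the
resulting theory is presented in~\cite{BS}. Three vertices of such a face
determine the fourth, so a net can be grown from a single zig-zag polygon. The
smooth counterpart of this construction is a Bj\"orling problem, in which a curve
and the normals along it are prescribed. That Cauchy problem is partly elliptic,
and the growth process is correspondingly unstable.

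B\"ucking and Matthes~\cite[Theorem~2]{BM} showed that the nets converge
nevertheless, if the zig-zag is sampled suitably from analytic data. In a strip
around the curve, vertices and difference quotients have an error $O(\eps)$,
where $\eps$ is the mesh size. They conjectured that better data would give
$O(\eps^2)$.
\smallskip

\textit{We reprove this convergence theorem, for the same data and with the same
conclusion, by estimating the edge vectors directly. The proof also confirms the
conjecture.}
\smallskip

The argument in~\cite{BM} derives a discrete Gauss--Codazzi system for four
scalar invariants of the net, extends these to complex domains, controls them by
weighted estimates of Nagumo--Nirenberg type, and then integrates discrete frame
equations to return to the surface. All of these steps can be avoided. In a face
of the net, the edge opposite to a given one is a rational function $\varphi$ of
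the given edge and a neighbor. The \emph{same} function applies whether one
crosses the face upwards or downwards. Subtracting the two relations at an edge
cancels all error terms of order one, and leaves a leapfrog scheme whose
stability takes a few lines to prove.

The tools we combine with this observation are known. The formula for $\varphi$
is a form of the classical harmonic mean relation, see~\cite{BS}, and our
consistency lemma is a version of the characterization of isothermic surfaces by
infinitesimal cross-ratios in~\cite{BP}. The use of purely discrete analytic
norms, in which a difference quotient is paid for by lowering a parameter, is
taken from Matthes~\cite{M}. Linearizing about the smooth solution and absorbing
the quadratic remainder goes back to Strang~\cite{S}. Quadratic error bounds were
obtained for planar nets in~\cite{M} and for discrete minimal surfaces
in~\cite{BM2}; we know of none for general isothermic surfaces. No result of
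these papers is assumed below.
\medskip

Sections~\ref{sec:smooth} and~\ref{sec:discrete} collect the equations for smooth
and discrete surfaces. Section~\ref{sec:conv} shows that a small initial error
stays small. In Section~\ref{sec:limit} we estimate the initial error and deduce
the theorem of B\"ucking and Matthes (Theorem~\ref{thm:main}) and its second-order
version (Theorem~\ref{thm:second}).

\section{Smooth Isothermic Surfaces}\label{sec:smooth}

\subsection{Coordinates and domains}
As in~\cite{BM}, we use coordinates $(\xi,\eta)$ and $(x,y)=(\eta+\xi,\eta-\xi)$,
so that $\partial_\xi=\partial_x-\partial_y$ and
$\partial_\eta=\partial_x+\partial_y$. Arguments of functions always refer to
$(\xi,\eta)$. Fix $r>0$ and put
\[
 D=\{|\xi|+|\eta|\le r\}=\{|x|\le r,\ |y|\le r\},\qquad
 \dom rh=D\cap\{-h<\eta\le h\}.
\]
A function is \emph{analytic} on a set if it is real analytic on a neighborhood
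of that set.

\subsection{Definition and equations}
\begin{dfn}
An immersion $F$ into $\R^3$ with normal $N=F_x\times F_y/|F_x\times F_y|$ is
\emph{isothermic} if $|F_x|=|F_y|=:\exp u$, $\ip{F_x}{F_y}=0$ and
$\ip{F_{xy}}N=0$.
\end{dfn}
Set $v=\frac12u_\xi$ and $w=\frac12u_\eta$, and let
$\mathfrak k=\exp(-u)\ip{F_{xx}}N$ and $\mathfrak l=\exp(-u)\ip{F_{yy}}N$ be the
scaled principal curvatures. Differentiating the conformality relations gives
$F_{xy}=u_yF_x+u_xF_y$ and
\[
 F_{xx}=u_xF_x-u_yF_y+\exp(u)\,\mathfrak kN,\qquad
 F_{yy}=-u_xF_x+u_yF_y+\exp(u)\,\mathfrak lN .
\]
To treat both directions at once we use a sign $\sigma$, and write
\[
 (X,Y,\kappa)=(F_x,F_y,\mathfrak l)\ \text{ if }\sigma=+1,\qquad
 (X,Y,\kappa)=(F_y,F_x,\mathfrak k)\ \text{ if }\sigma=-1 .
\]
In this notation the equations above yield
\begin{align}
 X_\eta-\sigma X_\xi&=2F_{xy}=2(w-\sigma v)X+2(w+\sigma v)Y,\label{eq:mixed}\\
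 Y_\xi&=2vY+2\sigma wX-\kappa\,\frac{X\times Y}{|X|}.\label{eq:frame}
\end{align}

\subsection{The smooth Bj\"orling problem}
\emph{Bj\"orling data} consist of an analytic regular curve $f:[-r,r]\to\R^3$ and
an analytic unit normal field $n$ along it. (The convergence theorem of~\cite{BM}
takes the smooth solution to be analytic on some $\dom r{\bar h}$. This set
contains $[-r,r]\times\{0\}$, so the hypothesis is the same.) The existence of the
solution is \cite[Theorem~1]{BM}. We include a direct proof.

\begin{prp}
Near $[-r,r]\times\{0\}$ there is a unique analytic isothermic surface $F$ with
$F=f$ and $N=n$ on $\eta=0$. On that line,
\begin{equation}\label{eq:jet}
 F_\eta=n\times f',\qquad F_{\eta\eta}=2\ip{f''}nn-f''.
\end{equation}
\end{prp}
\begin{proof}
As $4F_{xy}=F_{\eta\eta}-F_{\xi\xi}$, an immersion is isothermic if and only if
$F_\eta=N\times F_\xi$ and $\ip{N_\eta}{F_\eta}=\ip{N_\xi}{F_\xi}$. Since
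$\ip{N_\eta}{F_\xi}=\ip{N_\xi}{F_\eta}$, it then solves
\[
 F_\eta=N\times F_\xi,\qquad
 N_\eta=\frac{\ip{N_\xi}{N\times F_\xi}F_\xi+\ip{N_\xi}{F_\xi}\,N\times F_\xi}{|F_\xi|^2}.
\]
This system has the form $U_\eta=H(U,U_\xi)$ with $H$ analytic near the data. By
the Cauchy--Kovalevskaya theorem it has a unique analytic solution near the
segment with initial value $(f,n)$. For this solution,
$\partial_\eta\ip N{F_\xi}=\ip{N_\xi}{N\times F_\xi}+\ip N{N_\xi\times F_\xi}=0$.
Hence $N\perp F_\xi$, so $N_\eta\perp N$ and $|N|=1$. Thus $N$ is the normal of
$F$, and both conditions for an isothermic surface hold. Finally, \eqref{eq:jet}
follows because $F_{\eta\eta}+F_{\xi\xi}$ is normal and $F_{\eta\eta}-F_{\xi\xi}$
is tangential.
\end{proof}

From now on $F$ is this surface, and $h_0\in(0,r]$ is so small that $F$ is an
analytic isothermic surface on $K=[-r,r]\times[-h_0,h_0]$.

\section{Discrete Isothermic Surfaces}\label{sec:discrete}

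\subsection{Definition}
Four distinct points $p_1,\dots,p_4\in\R^3$ form a \emph{conformal square} if they
lie on a circle in this cyclic order and
$|p_1-p_2|\,|p_3-p_4|=|p_1-p_4|\,|p_2-p_3|$. The notion is invariant under cyclic
permutation and under reversal of the points.

\begin{lem}\label{lem:square}
If $a=p_2-p_1$ and $b=p_4-p_1$ are linearly independent, then exactly one point
$p_3$ completes the conformal square. It is given by
\[
 p_3-p_4=\varphi(a,b):=2\,\frac{|b|^2a+|a|^2b}{|a+b|^2}-b .
\]
\end{lem}
\begin{proof}
Let $p_1=0$. The inversion $p\mapsto p'=p/|p|^2$ maps the circle through $0,a,b$ to
the line through $a',b'$, and $|p'-q'|=|p-q|/(|p||q|)$. So the length condition
reads $|p_3'-a'|=|p_3'-b'|$, which on this line means $p_3'=\frac12(a'+b')$. That
point lies between $a'$ and $b'$, as the cyclic order requires. Now invert again,
using $|a'+b'|=|a+b|/(|a||b|)$.
\end{proof}

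\begin{dfn}
A map $F^\eps:\dom rh\to\R^3$ is an \emph{$\eps$-discrete isothermic surface} if it
takes the corners of every axis-parallel square of side $\eps$ in the
$(x,y)$-plane that is contained in $\dom rh$ to a conformal square. The central
difference quotients of $F^\eps$ across segments of length $\eps$ in the $x$- and
$y$-direction are denoted by $\delta_xF^\eps$ and $\delta_yF^\eps$.
\end{dfn}

\subsection{Zig-zags and the basic relation}
The definition only couples points of the same \emph{lattice}, that is, of the
same translate of $\eps\Z^2$ in the $(x,y)$-plane. We therefore work on one lattice
at a time. No continuity of $F^\eps$ is assumed, and no constant will depend on
$\eps$ or on the lattice. Put $\tau=\eps/2$.

We consider only edges with both ends in $D$, and label them by their midpoints.
An edge in $x$-direction has \emph{type} $\sigma=+1$ and \emph{edge vector}
$e=\delta_xF^\eps$. An edge in $y$-direction has type $\sigma=-1$ and edge vector
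$e=\delta_yF^\eps$. The midpoints lie on the lines $\eta=\eta_j:=\eta_0+j\tau$,
where $j\in\Z$ and $-\tau/2<\eta_0\le\tau/2$. The edges on such a line form the
\emph{$j$-th zig-zag}. Along it the types alternate, and $\xi$ advances in steps of
$\tau$. The words ``upper'' and ``lower'' refer to $\eta$, and ``left'' and
``right'' refer to $\xi$.

An edge $(\xi,\eta)$ of type $\sigma$ borders an upper square ($t=\tau$) and a lower
square ($t=-\tau$). In either of them the opposite edge is
$(\xi-\sigma t,\eta+t)$, and the other edge from the same zig-zag is
$(\xi-\sigma t,\eta)$. Apply Lemma~\ref{lem:square}, taking for $p_1$ the image of
the lowest vertex if $t=\tau$, and of the highest vertex if $t=-\tau$. Since
$\varphi(\lambda a,\lambda b)=\lambda\varphi(a,b)$ for $\lambda=\pm\eps$, we obtain
\begin{equation}\label{eq:basic}
 e(\xi-\sigma t,\eta+t)=\varphi\big(e(\xi,\eta),\,e(\xi-\sigma t,\eta)\big)
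 \qquad\text{for both }t=\pm\tau .
\end{equation}

\subsection{The discrete Bj\"orling problem}\label{sec:grow}
\emph{Discrete data} are a map $f^\eps:\dom r\tau\to\R^3$. On each lattice they
prescribe exactly the zeroth zig-zag. For $j\ge0$, every edge of zig-zag $j+1$ is an
upper edge of a square whose lower edges belong to zig-zag $j$. This square lies
in $D$. Indeed, its top vertex lies in $D$ and has $x+y>\eps$, so that
$x-\eps>-y\ge-r$ and likewise $y-\eps>-r$.

Call a zig-zag \emph{non-degenerate} if consecutive edge vectors are linearly
independent. By Lemma~\ref{lem:square}, a non-degenerate zig-zag $j\ge0$ determines
zig-zag $j+1$ uniquely. In the same way, zig-zag $-j$ determines zig-zag $-j-1$.
The surface $F^\eps$ obtained like this, for as long as no degeneracy occurs, is
said to be \emph{grown from} $f^\eps$.

\section{The Abstract Convergence Result}\label{sec:conv}

\subsection{Norms}
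A \emph{row} is a function $z$ on a finite arithmetic progression of step $\eps$
in $[-r,r]$. The row $\delta z(\xi)=(z(\xi+\eps)-z(\xi))/\eps$ is one point shorter.
For $\rho\ge0$ let
\[
 \|z\|_\rho=\sum_{k\ge0}\frac{\rho^k}{k!}\max|\delta^kz| ,
\]
where the maximum over the empty set is zero. This norm is unchanged by a
translation of the argument, and does not increase under restriction to a shorter
progression. It is a polynomial in $\rho$ with non-negative coefficients, hence
non-decreasing and convex in $\rho$. Moreover,
\begin{equation}\label{eq:norm}
 \frac{d}{d\rho}\|z\|_\rho=\|\delta z\|_\rho,\qquad
 \|z\tilde z\|_\rho\le\|z\|_\rho\|\tilde z\|_\rho .
\end{equation}
The inequality follows from the Leibniz rule
$\delta^k(z\tilde z)(\xi)=\sum_i\binom ki\delta^iz(\xi)\,\delta^{k-i}\tilde z(\xi+i\eps)$.
The next lemma says that the usual estimates for Taylor remainders hold in these
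norms.

\begin{lem}\label{lem:taylor}
Let $g(\xi,\eta;z)=\sum_\alpha g_\alpha(\xi,\eta)z^\alpha$, with $z\in\R^d$, be
analytic on $K\times\{0\}$. Suppose that every $z^\alpha$ with
$g_\alpha\not\equiv0$ is divisible by one of the monomials $\mu_1,\dots,\mu_l$. Then
there are $c,C>0$ such that
\[
 \|g(\cdot,\eta;z_1,\dots,z_d)\|_\rho\le
 C\sum_{i=1}^l\mu_i\big(\|z_1\|_\rho,\dots,\|z_d\|_\rho\big)
\]
whenever $|\eta|\le h_0$, $0\le\rho\le c$, and $z_1,\dots,z_d$ are rows on a common
progression with $\|z_i\|_\rho\le c$.
\end{lem}
\begin{proof}
By compactness there are $R,M>0$ such that $g$ extends holomorphically, with
$|g|\le M$, to the polydisc of radius $R$ about each point of $K\times\{0\}$.
Cauchy's estimate gives $|\partial_\xi^kg_\alpha|\le Mk!\,R^{-k-|\alpha|}$ on $K$.
As $\delta^kg_\alpha$ is an average of $\partial_\xi^kg_\alpha$, we get
$\|g_\alpha(\cdot,\eta)\|_\rho\le2MR^{-|\alpha|}$ for $\rho\le c:=R/2$.
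By~\eqref{eq:norm}, the terms divisible by $z^\beta$ thus contribute at most
\[
 2M\sum_{\alpha\ge\beta}\prod_i\big(\|z_i\|_\rho/R\big)^{\alpha_i}
 \le2^{d+1}M\prod_i\big(\|z_i\|_\rho/R\big)^{\beta_i}.\qedhere
\]
\end{proof}
Small parameters such as $\tau$ will be inserted for some of the $z_i$. They are
constant rows, whose norm is their modulus.

\subsection{Statement of the approximation result}
The \emph{error} on an edge is $E=e-X$, with $X$ taken for the type of that edge. It
equals $\delta_xF^\eps-F_x$ or $\delta_yF^\eps-F_y$. The errors on the edges of type
$\sigma$ in zig-zag $j$ form a row $E_j^\sigma$, and we set
\[
 m_j(\rho)=\|E_j^+\|_\rho+\|E_j^-\|_\rho .
\]

\begin{prp}\label{prp:main}
Let $p\in\{1,2\}$ and $A,\rho_0>0$. There are $h,B>0$ such that the following holds
for all sufficiently small $\eps$. If discrete data satisfy $|f^\eps-F|\le A\eps^p$,
and $m_0(\rho_0)\le A\eps^p$ on every lattice, then the surface grown from them
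exists without degeneracy on $\dom rh$, and
\begin{equation}\label{eq:claim}
 |F^\eps-F|\le B\eps^p,\qquad|\delta_xF^\eps-F_x|\le B\eps^p,\qquad
 |\delta_yF^\eps-F_y|\le B\eps^p
\end{equation}
at all points of $\dom rh$ where the respective left-hand side is defined.
\end{prp}

\subsection{Consistency}
For either type $\sigma$ and $z,\tilde z\in\R^3$ define
\[
 g(\xi,\eta;t,z,\tilde z)
 =\varphi\big(X(\xi,\eta)+z,\;Y(\xi-\sigma t,\eta)+\tilde z\big)-X(\xi-\sigma t,\eta+t).
\]
This function is analytic on $K\times\{0\}$, because $X+Y\ne0$. The basic
relation~\eqref{eq:basic} becomes
\begin{equation}\label{eq:error}
 E(\xi-\sigma t,\eta+t)=g\big(\xi,\eta;t,E(\xi,\eta),E(\xi-\sigma t,\eta)\big),
 \qquad t=\pm\tau .
\end{equation}

\begin{lem}\label{lem:consistent}
Both $g$ and $\partial_tg$ vanish at $(t,z,\tilde z)=0$.
\end{lem}
\begin{proof}
Since $|X|=|Y|$ and $X\perp Y$, the formula for $\varphi$ gives
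\[
 \varphi(X,Y+b)=X+\frac{\ip{Y-X}bX-\ip{X+Y}bY}{|X|^2}+O(|b|^2).
\]
Take $b=-\sigma tY_\xi+O(t^2)$. By~\eqref{eq:frame}, the right-hand side is
$X+2t(w-\sigma v)X+2t(w+\sigma v)Y+O(t^2)$. By~\eqref{eq:mixed}, this equals
$X(\xi-\sigma t,\eta+t)+O(t^2)$.
\end{proof}

Consequently we can write
\begin{equation}\label{eq:expand}
 g=t^2q+Lz+\tilde L\tilde z+Q .
\end{equation}
Here the vector $q$ and the matrices $L,\tilde L$ are analytic functions of
$(\xi,\eta)$. Each monomial of $Q$ is divisible by $t^3$, by $t$ times a component
of $(z,\tilde z)$, or by a product of two such components.

\subsection{Stability}
\begin{proof}[Proof of Proposition~\ref{prp:main}]
We treat the zig-zags with $j\ge0$. For $j\le0$, replace $\tau$ by $-\tau$.
Lemma~\ref{lem:taylor} provides constants $c,C>0$ for which the estimates below
hold, provided that $\eps\le c$, $\rho\le c$, $m_j(\rho)\le c$ and $|\eta_j|\le h_0$.
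Decreasing $\rho_0$, we may assume that $\rho_0\le c$.

\emph{The leapfrog estimate.} Equation~\eqref{eq:error} with $\eta=\eta_0$ and
$t=\tau$, together with~\eqref{eq:expand}, gives
\begin{equation}\label{eq:first}
 m_1\le C(\eps^2+m_0).
\end{equation}
Let $j\ge1$, and let $(\xi-\sigma\tau,\eta_{j+1})$ be an edge of type $\sigma$. By
Section~\ref{sec:grow}, both squares at the edge $(\xi,\eta_j)$ lie in $D$, so
\eqref{eq:error} holds there for both signs of $t$. Subtract the two equations.
The terms $t^2q$ and $Lz$ in~\eqref{eq:expand} cancel, and we are left with
\[
 E^\sigma_{j+1}(\xi-\sigma\tau)=E^\sigma_{j-1}(\xi+\sigma\tau)
 -\sigma\eps\,\tilde L(\xi,\eta_j)\,\delta E_j^{-\sigma}(\xi-\tau)+Q_+-Q_- ,
\]
where $Q_\pm$ are the two values of $Q$. Take norms and sum over $\sigma$.
By~\eqref{eq:norm} and Lemma~\ref{lem:taylor}, applied to $\tilde L$ and to $Q$,
\begin{equation}\label{eq:leap}
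 m_{j+1}\le m_{j-1}+C\eps\,m_j'+C\big(\eps^3+\eps m_j+m_j^2\big),
\end{equation}
with a prime denoting $d/d\rho$.

\emph{The induction.} Put $S_j=m_j+m_{j-1}$. By convexity,
$S_j(\rho)+C\eps S_j'(\rho)\le S_j(\rho+C\eps)$. So if we add $m_j$
to~\eqref{eq:leap}, we find that the numbers $s_j=S_j(\rho_0-C(j-1)\eps)$ obey
\[
 s_{j+1}\le s_j+C\big(\eps^3+\eps s_j+s_j^2\big).
\]
By~\eqref{eq:first}, $s_1\le A_1\eps^p$ for a constant $A_1>0$. Let
\[
 A_2=C(1+2A_1)^2,\qquad 4h=\min\{\rho_0/C,\ A_1/A_2,\ h_0\}.
\]
As long as $s_j\le2A_1\eps^p$, we have $s_{j+1}\le s_j+A_2\eps^{p+1}$, because
$1\le p\le2$ and we may assume $\eps\le1$. Hence, by induction,
\[
 s_j\le(A_1+A_2j\eps)\,\eps^p\le2A_1\eps^p\qquad\text{for }1\le j\le4h/\eps .
\]
For small $\eps$, this bound and the choice of $h$ secure the provisos made at the
outset in each step. The bound also puts consecutive edge vectors of zig-zag $j$
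within $O(\eps)$ of an orthogonal pair $F_x,F_y$, as the hypothesis does for
$j=0$. So zig-zag $j$ is non-degenerate, and the next one exists.

\emph{Conclusion.} The zig-zags with $|j|\le4h/\eps$ include all those that meet
$\dom rh$, and $|E|\le2A_1\eps^p$ on them. This gives the last two estimates
in~\eqref{eq:claim}. Across an edge, $F^\eps-F$ changes by $\eps(E+O(\eps^2))$, and
every vertex in $\dom rh$ is joined to the zeroth zig-zag by at most $4h/\eps$ of
these edges. This gives the first estimate.
\end{proof}

\section{The Continuous Limit of Discrete Isothermic Surfaces}\label{sec:limit}

\subsection{From Bj\"orling data to the initial error}
Let $v^0,w^0,\mathfrak k^0,\mathfrak l^0,\kappa^0$ denote the restrictions of
$v,w,\mathfrak k,\mathfrak l,\kappa$ to $\eta=0$. By~\eqref{eq:jet}
and~\eqref{eq:frame}, these functions, like $F_x(\cdot,0)$ and $F_y(\cdot,0)$, are
computed from $(f,n)$ by differentiation and algebra.

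\begin{dfn}\label{dfn:sampled}
A family of discrete data $f^\eps$ is \emph{sampled from $(f,n)$} if it has the
following properties.
\begin{enumerate}
\item[(i)] Uniformly in $(\xi,\eta)$, the values $f^\eps$, $\delta_xf^\eps$,
$\delta_yf^\eps$ at $(\xi,\eta)$ differ by $O(\eps)$ from $f(\xi)$, $F_x(\xi,0)$,
$F_y(\xi,0)$, respectively.
\item[(ii)] Let two edges of a zeroth zig-zag meet at a vertex with abscissa $\xi$.
If the left one has type $\sigma$, then their edge vectors $e_L,e_R$ satisfy
\[
 |e_R|=\exp\big(\eps v^0(\xi)\big)|e_L|,\qquad
 \ip{e_L}{e_R}=\sigma\eps w^0(\xi)\,|e_L||e_R| .
\]
To this vertex we attach the normal $\nu=\sigma\,e_L\times e_R/|e_L\times e_R|$.
\item[(iii)] If an edge of a zeroth zig-zag has abscissa $\xi$, edge vector $e$, and
normals $\nu_L,\nu_R$ at its left and right ends, then
$\ip{\nu_L\times\nu_R}e=-\eps\kappa^0(\xi)|e|$, with $\kappa$ taken for the type of
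that edge.
\end{enumerate}
\end{dfn}

\begin{rmk}
These are the conditions that define the surfaces ``grown from $(f,n)$''
in~\cite[Section~5.1]{BM}. Property (i) is the first condition there. The two edges
in (ii) span an elementary square with discrete normal $\nu$. In the notation
of~\cite{BM}, (ii) says $v^\eps=v^0$ and $\tilde w^\eps=w^0$, and (iii) says
$\mathfrak k^\eps=\mathfrak k^0$ and $\mathfrak l^\eps=\mathfrak l^0$.
\end{rmk}

\begin{lem}\label{lem:data}
For data sampled from $(f,n)$ there are $A,\rho_0>0$ such that
$m_0(\rho_0)\le A\eps$ on every lattice, for all sufficiently small $\eps$.
\end{lem}
\begin{proof}
Let $e_-,e,e_+$ be consecutive edge vectors with abscissae $\xi-\tau,\xi,\xi+\tau$,
the middle one of type $\sigma$. Write $\hat a=a/|a|$ and
$\gamma^*=\sqrt{1-\gamma^2}$, and put
\[
 \gamma_\pm=\pm\sigma\eps w^0(\xi\pm\tau/2),\qquad\beta=-\eps\kappa^0(\xi).
\]
By (ii), $\hat e_\pm=\gamma_\pm\hat e+\gamma_\pm^*b_\pm$ with unit vectors
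$b_\pm\perp e$. The normals at the ends of the middle edge are
$\sigma\,\hat e\times b_\pm$, so (iii) reads $\ip{b_-\times b_+}{\hat e}=\beta$. By
(i), both $b_\pm$ are close to $\hat Y$, and hence
$b_+=\beta^*b_-+\beta\,\hat e\times b_-$. Including the lengths from (ii), we get
\[
 e_+=\exp\big(\eps v^0(\xi-\tfrac\tau2)+\eps v^0(\xi+\tfrac\tau2)\big)\,|e_-|
 \Big(\gamma_+\hat e+\frac{\gamma_+^*}{\gamma_-^*}
 \big[\beta^*(\hat e_--\gamma_-\hat e)+\beta\,\hat e\times\hat e_-\big]\Big).
\]
The right-hand side is analytic in $(\xi,\eps,e_-,e)$ for small $|\eps|$ and
$e_-,e\ne0$, and it equals $e_-$ at $\eps=0$. Therefore
$e_+=e_-+\eps G(\xi;\eps,e_-,e)$ with $G$ analytic, and
\[
 G(\xi;0,e_-,e)=2v^0e_-+2\sigma w^0|e_-|\,\hat e-\kappa^0\,\hat e\times e_- .
\]
Comparison with~\eqref{eq:frame} shows that $G(\xi;0,Y,X)=Y_\xi$ on $\eta=0$. Thus
the analytic function
\[
 \tilde g(\xi;\eps,t,z,\tilde z)
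 =G\big(\xi;\eps,Y(\xi-\tfrac\eps2,t)+z,X(\xi,t)+\tilde z\big)
 -\frac{Y(\xi+\frac\eps2,t)-Y(\xi-\frac\eps2,t)}\eps
\]
vanishes at $(\eps,t,z,\tilde z)=0$, and by construction
\[
 \delta E_0^{-\sigma}(\xi-\tau)
 =\tilde g\big(\xi;\eps,\eta_0,E_0^{-\sigma}(\xi-\tau),E_0^\sigma(\xi)\big).
\]
Since $|\eta_0|\le\eps$, Lemma~\ref{lem:taylor} and~\eqref{eq:norm} give
$m_0'\le C(\eps+m_0)$ as long as $\rho\le c$ and $m_0(\rho)\le c$. In that range,
Gronwall's inequality yields $m_0(\rho)\le(\eps+m_0(0))\exp(C\rho)$. But
$m_0(0)=O(\eps)$ by (i). So for small $\eps$ the function $m_0$ cannot reach the
value $c$ on $[0,c]$, and $m_0(c)=O(\eps)$.
\end{proof}

\subsection{Main results}
\begin{thm}[B\"ucking--Matthes]\label{thm:main}
Let $(f,n)$ be analytic Bj\"orling data, and let $F$ be the corresponding
isothermic surface. Let $F^\eps$ be the $\eps$-discrete isothermic surfaces grown
from data sampled from $(f,n)$. Then there are $h,C>0$ such that, for all
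sufficiently small $\eps$, the surface $F^\eps$ exists without degeneracy on
$\dom rh$, and
\[
 |F^\eps-F|\le C\eps,\qquad|\delta_xF^\eps-F_x|\le C\eps,\qquad
 |\delta_yF^\eps-F_y|\le C\eps
\]
wherever the left-hand sides are defined in $\dom rh$, in particular on
$\dom{r-\frac\eps2}{h-\frac\eps2}$.
\end{thm}
\begin{proof}
Definition~\ref{dfn:sampled}(i) gives $f^\eps-F=O(\eps)$, and Lemma~\ref{lem:data}
gives $m_0(\rho_0)=O(\eps)$. Apply Proposition~\ref{prp:main} with $p=1$.
\end{proof}

For second-order convergence it is enough to read the initial zig-zags off a
Taylor polynomial.

\begin{thm}\label{thm:second}
Let $F^\eps$ be grown from the restriction to $\dom r{\frac\eps2}$ of
\[
 P(\xi,\eta)=f+\eta\;n\times f'+\tfrac12\eta^2\big(2\ip{f''}nn-f''\big).
\]
Then the conclusion of Theorem~\ref{thm:main} holds with $C\eps^2$ in place of
$C\eps$.
\end{thm}
\begin{proof}
By~\eqref{eq:jet}, $P-F$ is $\eta^3$ times an analytic function. The error on an
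edge $(\xi,\eta_0)$ of type $\sigma$ is the value at $t=\eta_0$ of
\[
 \frac{P(\xi+\sigma\frac\eps4,\,t+\frac\eps4)-P(\xi-\sigma\frac\eps4,\,t-\frac\eps4)}\eps-X(\xi,t).
\]
This function is analytic in $(\xi,\eps,t)$ and even in $\eps$. Since
$X=\frac12(F_\eta+\sigma F_\xi)$, it is $O(t^2)$ at $\eps=0$. So each of its
monomials in $(\eps,t)$ is divisible by $\eps^2$ or by $t^2$, and
Lemma~\ref{lem:taylor} gives $m_0(c)=O(\eps^2)$. Apply Proposition~\ref{prp:main}
with $p=2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP}
A.~I. Bobenko and U.~Pinkall, \emph{Discrete isothermic surfaces},
J. Reine Angew. Math. \textbf{475} (1996), 187--208.

\bibitem{BS}
A.~I. Bobenko and Yu.~B. Suris, \emph{Discrete Differential Geometry: Integrable
Structure}, Graduate Studies in Mathematics 98, Amer. Math. Soc., 2008.

\bibitem{BM}
U.~B\"ucking and D.~Matthes, \emph{Constructing solutions to the Bj\"orling problem
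for isothermic surfaces by structure preserving discretization}, in: Advances in
Discrete Differential Geometry (A.~I. Bobenko, ed.), Springer, 2016.
Numbering and notation refer to arXiv:1506.07337 (June 2015).

\bibitem{BM2}
U.~B\"ucking and D.~Matthes, \emph{Solution of the Bj\"orling problem by discrete
approximation}, arXiv:2403.13540 (2024).

\bibitem{M}
D.~Matthes, \emph{Convergence in discrete Cauchy problems and applications to circle
patterns}, Conform. Geom. Dyn. \textbf{9} (2005), 1--23.

\bibitem{S}
G.~Strang, \emph{Accurate partial difference methods II. Non-linear problems},
Numer. Math. \textbf{6} (1964), 37--46.

\end{thebibliography}

\end{document}
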